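\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{Rk}[theorem]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cB}{\mathcal B}
\newcommand{\wt}{\widetilde}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\step}[2]{\par\medskip\noindent\textbf{Step #1.} \emph{#2}\par\smallskip}
\DeclareMathOperator{\spec}{spec}

\begin{document}

\title[Realization of vessels over Pontryagin spaces]
{A short proof of the realization theorem for commutative vessels over
Pontryagin spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Alpay, Pinhas and
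Vinnikov which describes the complete characteristic functions of commutative
two-operator vessels over Pontryagin spaces. Both operators are defined at
once, as multiplications on the disk algebra by the variable and by a linear
matrix pencil. The vessel conditions follow from Cauchy's formula, and
boundedness from the Cauchy--Schwarz inequality. Neither the realization theory
of a single operator nor any differential equation is used. The same
construction describes the joint characteristic functions.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The subject of this paper is the realization theorem for pairs of commuting
non-selfadjoint operators in a Pontryagin space \cite[Theorem 7.2]{APV}. It is
helpful to begin with one operator. If $A-A^{[*]}=i\Phi^{[*]}\sigma\Phi$, then
the characteristic function
\[
S(z)=I-i\Phi(A-z)^{-1}\Phi^{[*]}\sigma
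\]
equals $I$ at infinity, is $\sigma$-unitary for large real $z$, and the kernel
\[
\frac{S(w)^*\sigma S(z)-\sigma}{-i(z-\overline w)}
\]
has finitely many negative squares. For invertible $\sigma$ these properties
describe all characteristic functions; see \cite{Br} for Hilbert spaces and
\cite[Section 3]{APV} for Pontryagin spaces.

A pair of commuting operators is studied by embedding it in a vessel. The
characteristic function then depends on a direction $\xi$ as well as on $z$,
and the different directions are tied together by an algebraic curve. The
functions which arise in this way were described for Hilbert spaces by
Liv\v{s}ic, Kravitsky, Markus and Vinnikov \cite[Chapter 10]{KLMV}, and for
Pontryagin spaces by Alpay, Pinhas and Vinnikov \cite{APV}.

The proof in \cite{APV} adapts the one in \cite{KLMV}. It starts from the
single-operator theorem, which is obtained from the Potapov--Ginzburg
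transform, the Krein--Langer factorization and the Hilbert space case. The
state space is identified with a space of entire solutions of a partial
differential equation, on which the other operator acts by differentiation. A
separate lemma gives the colligation condition for this operator. Its
boundedness comes from a second single-operator realization and the extension
theorem for densely defined isometries. Several intermediate results are quoted
from \cite{KLMV}.

We replace all of this by one construction. On the Banach space of
$\CC^n$-valued functions holomorphic in a large disk and continuous on its
closure, put
\[
(A_1f)(t)=tf(t),\qquad (A_2f)(t)=\sigma_1^{-1}(t\sigma_2+\gamma)f(t).
\]
These operators commute. A double contour integral of the kernel above defines
a Hermitian form, for which both colligation conditions reduce to the single
matrix identity \eqref{key}. An elementary lemma shows that both operators stay
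bounded when the space is completed with respect to this form.

The ingredients have a history. The boundedness argument is that of Krein
\cite{Kr} and Lax \cite{Lax} for symmetrizable operators; it is also associated
with Reid and Dieudonn\'e. Taking a quotient of a space of inputs as the state
space is Kalman's method \cite{KFA}. For one operator, producing an indefinite
state space by completing a Hermitian form attached to a holomorphic function
is a known technique; see \cite{DLS,CDLS}. Functional models of a given vessel,
based on multiplication by the coordinates of the curve, appear in \cite{V,Z}.
The intertwining relation \eqref{int} is a known necessary condition
\cite[Section 4]{APV}, and is the stationary case of the differential equation
for transfer functions studied in \cite{MV}. The facts collected in
Section~\ref{secV} are classical \cite{KLMV}, and we include their proofs. The
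contribution of this paper is the direct construction in Theorem~\ref{model}
and the resulting proof of the realization theorem.

\subsection{Structure of the paper}
Section~\ref{secP} contains what we need about indefinite inner products.
Section~\ref{secV} recalls vessels and their characteristic functions. In
Section~\ref{secR} we construct the vessel and prove the main theorem,
Theorem~\ref{main}. We then deduce its counterpart for the joint characteristic
function, \cite[Theorem 7.8]{APV}.

\begin{Rk}
In \cite{APV} the latter theorem is rewritten in frames of normalized sections
(Theorem 7.9 there), and vessel theory is then applied to de Branges spaces and
to a Beurling type theorem. We do not revisit that change of frames or those
applications.
\end{Rk}

\subsection{Some notations}
We write $E=\CC^n$ and $\ip uv=v^*u$. Indefinite forms are denoted by
$[\cdot,\cdot]$, the corresponding adjoints by $A^{[*]}$, and the open upper
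half-plane by $\CC_+$. For $\xi\in\CC^2$ we put $\xi A=\xi_1A_1+\xi_2A_2$, and
we define $\xi A^{[*]}$, $\xi\sigma$ and $\xi y$ likewise. For $a>0$,
\[
\Omega_a=\{(\xi,z)\in\CC^2\times\CC:\ |z|^2>a(|\xi_1|^2+|\xi_2|^2)\}.
\]

\section{Preliminaries}\label{secP}

\subsection{Negative squares}
The \emph{negative index} of a Hermitian form is the supremum of the dimensions
of its negative definite subspaces. A \emph{Pontryagin space} of negative index
$\kappa<\infty$ is the orthogonal sum of a Hilbert space and a negative
definite space of dimension $\kappa$. A Hermitian kernel $K$ has $\kappa$
\emph{negative squares} if $\kappa$ is the largest number of negative
eigenvalues of the finite matrices $\big(\ip{K(z_j,z_k)u_j}{u_k}\big)$. We use
two simple facts.
\begin{itemize}
\item[(N1)] If $\ip{K(z,w)u}{v}=[x(z,u),x(w,v)]$, then the number of negative
squares of $K$ is the negative index of the span of the vectors $x(z,u)$.
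\item[(N2)] A continuous Hermitian form on a normed space has the same negative
index on every dense subspace.
\end{itemize}
The first holds because the matrices in question are Gram matrices. The second
holds because a negative definite Gram matrix stays negative definite when the
vectors are moved slightly.

\subsection{Operators on Pontryagin spaces}

\begin{lem}\label{completion}
Let $[\cdot,\cdot]$ be a continuous Hermitian form of negative index
$\kappa<\infty$ on a Banach space $\cB$. There are a Pontryagin space $\cP$ of
negative index $\kappa$ and a continuous form-preserving linear map
$\cB\to\cP$ with dense range. If $T,T^+$ are bounded operators on $\cB$ and
$[Tf,g]=[f,T^+g]$ for all $f,g$, then $T$ induces a bounded operator on $\cP$.
\end{lem}

\begin{proof}
Choose $e_1,\dots,e_\kappa$ with $[e_j,e_k]=-\delta_{jk}$ and let $N$ be their
span. Then $\cB=N^\perp\oplus N$, and the form is nonnegative on $N^\perp$. The
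bounded operator $Jf=f+2\sum_j[f,e_j]e_j$ equals $I$ on $N^\perp$ and $-I$ on
$N$. Hence $(f,g)=[Jf,g]$ is a nonnegative Hermitian form, and its seminorm
satisfies $|f|\le c\|f\|$. Let $\cP$ be the completion of $\cB/\{f:|f|=0\}$
with respect to $|\cdot|$. It is the orthogonal sum of a Hilbert space and $N$.

The operator $G=JT^+JT$ is bounded on $\cB$, and $(Gf,g)=(Tf,Tg)$. In
particular $G$ is symmetric for $(\cdot,\cdot)$. If $|f|\le1$, the
Cauchy--Schwarz inequality gives $|Gf|^2=(G^2f,f)\le|G^2f|$. The same applies
to $G^2,G^4,\dots$, so that
\[
|Gf|^{2^m}\le|G^{2^m}f|\le c\,\|G\|^{2^m}\|f\|.
\]
Taking roots and letting $m\to\infty$ we get $|Gf|\le\|G\|$, and so
$|Tf|^2=(Gf,f)\le\|G\|$. By homogeneity, $|Tf|^2\le\|G\|\,|f|^2$ for all $f$.
\end{proof}

The next lemma is needed only to continue identities away from infinity.

\begin{lem}\label{mero}
If $A$ is bounded on a Pontryagin space and $A-A^{[*]}$ has finite rank, then
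$(A-z)^{-1}$ is meromorphic in $\CC\setminus\RR$.
\end{lem}

\begin{proof}
With $J$ as above, the Hilbert space adjoint of $A$ is $JA^{[*]}J$, and $J-I$
has finite rank. Thus $A=H+F$, where $H$ is selfadjoint in the Hilbert space
sense and $F$ has finite rank. In each half-plane apply the analytic Fredholm
theorem to $I+(H-z)^{-1}F$, which is invertible for large $z$.
\end{proof}

\section{Vessels over Pontryagin spaces}\label{secV}

\subsection{Definitions}
Fix Hermitian $n\times n$ matrices $\sigma_1,\sigma_2,\gamma,\wt\gamma$.

\begin{definition}
A (commutative two-operator) \emph{vessel}
\[
\cV=(A_1,A_2;\cP,\Phi,E;\sigma_1,\sigma_2,\gamma,\wt\gamma)
\]
consists of a Pontryagin space $\cP$, commuting bounded operators $A_1,A_2$ on
$\cP$ and a bounded operator $\Phi:\cP\to E$, subject to the colligation,
input, output and linkage conditions
\begin{align}
A_k-A_k^{[*]}&=i\Phi^{[*]}\sigma_k\Phi,\qquad k=1,2,\label{coll}\\
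\Phi^{[*]}\gamma&=A_2\Phi^{[*]}\sigma_1-A_1\Phi^{[*]}\sigma_2,\label{in}\\
\wt\gamma\Phi&=\sigma_1\Phi A_2-\sigma_2\Phi A_1,\label{out}\\
\wt\gamma-\gamma&=i(\sigma_1\Phi\Phi^{[*]}\sigma_2
-\sigma_2\Phi\Phi^{[*]}\sigma_1).\label{link}
\end{align}
Its negative index is that of $\cP$. It is \emph{irreducible} if the spaces
$A_1^jA_2^k\Phi^{[*]}E$, $j,k\ge0$, span a dense subspace of $\cP$. Its
\emph{complete characteristic function} is
\[
W_\cV(\xi,z)=I-i\Phi(\xi A-z)^{-1}\Phi^{[*]}\,\xi\sigma .
\]
\end{definition}

Let $\Omega(\cV)$ be the open set where $\xi A-z$ and $\xi A^{[*]}-z$ are
invertible. It contains $\Omega_b$ for large $b$. As usual, a function is
identified with $W_\cV$ when the two agree on some $\Omega_b$, and hence on the
component of their common domain which contains $\Omega_b$.

In \cite{APV} the space $E$ may carry an indefinite form $\ip{Qu}{v}$.
Multiplying $\sigma_1,\sigma_2,\gamma,\wt\gamma$ on the left by $Q$ reduces that
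setting to ours, and changes neither $W_\cV$ nor the Gram matrices below.

\subsection{The discriminant curve}
Let $C$ be the curve defined by
\[
p(y)=\det(y_1\sigma_2-y_2\sigma_1+\gamma)
=\det(y_1\sigma_2-y_2\sigma_1+\wt\gamma).
\]
Points of $C$ are affine unless we say otherwise. For $y\in C$ put
\[
E(y)=\ker(y_1\sigma_2-y_2\sigma_1+\gamma),\qquad
\wt E(y)=\ker(y_1\sigma_2-y_2\sigma_1+\wt\gamma).
\]
Our assumption on the curve is the following.
\begin{itemize}
\item[(A)] The polynomial $p$ has degree $n$. If $p=\prod f_j^{m_j}$ with
pairwise non-proportional irreducible $f_j$, then $\dim E(y)\ge m_j$ whenever
$f_j(y)=0$.
\end{itemize}
The first part means that $C$ does not contain the line at infinity, that is,
$\det\xi\sigma\not\equiv0$. The second part is automatic if $C$ is reduced. Thus
(A) covers the setting of \cite[Theorem 7.2]{APV} (see Remark 7.3 and Lemma 7.6
there), and also the maximal determinantal representations of
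\cite[Section 7.3]{APV}.

Applying one matrix of determinant $1$ to each of the pairs $(y_1,y_2)$,
$(\sigma_1,\sigma_2)$ and $(A_1,A_2)$ does not change
$y_1\sigma_2-y_2\sigma_1$. If the matrix is real, it takes vessels to vessels
and acts on $W_\cV$ by a real linear substitution in $\xi$. We call this a
\emph{change of coordinates}; it lets us move any nonzero $\xi$ to $(1,0)$.
When $\sigma_1$ is invertible we write
\[
L(z)=\sigma_1^{-1}(z\sigma_2+\gamma),\qquad
\wt L(z)=\sigma_1^{-1}(z\sigma_2+\wt\gamma).
\]
Then $E(y)$ and $\wt E(y)$ are the eigenspaces of $L(y_1)$ and $\wt L(y_1)$ for
the eigenvalue $y_2$.

\begin{lem}\label{span}
Assume \textup{(A)}, and let $\xi\in\CC^2$ satisfy $\det\xi\sigma\ne0$. For all
but finitely many $z$, the spaces $E(y)$ with $y\in C$ and $\xi y=z$ span $E$.
\end{lem}

\begin{proof}
We may take $\xi=(1,0)$. Then $p(z,\lambda)=\det\sigma_1\det(L(z)-\lambda)$, so
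the square-free polynomial $\prod f_j(z,\lambda)$ has constant leading
coefficient in $\lambda$. For all but finitely many $z$ its roots are simple.
For such $z$, a root of $f_j(z,\cdot)$ is an eigenvalue of $L(z)$ of algebraic
multiplicity $m_j$ and of geometric multiplicity at least $m_j$. Hence $L(z)$
is diagonalizable.
\end{proof}

\subsection{Properties of the complete characteristic function}

\begin{lem}\label{direct}
Let $\cV$ be a vessel.
\begin{itemize}
\item[(a)] Let $\xi\in\RR^2$, $(\xi A-z)x=\Phi^{[*]}\xi\sigma\,u$ and
$(\xi A-w)x'=\Phi^{[*]}\xi\sigma\,u'$. Put $v=u-i\Phi x$ and $v'=u'-i\Phi x'$.
Then
\[
\ip{\xi\sigma\,v}{v'}-\ip{\xi\sigma\,u}{u'}=-i(z-\overline w)[x,x'].
\]
\item[(b)] Let $u\in E(y)$, $\xi\in\CC^2$ and $\xi y\notin\spec\xi A$. The
vector $x=(\xi A-\xi y)^{-1}\Phi^{[*]}\xi\sigma\,u$ is the unique solution of
\begin{equation}\label{state}
(A_k-y_k)x=\Phi^{[*]}\sigma_ku,\qquad k=1,2.
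\end{equation}
The vector $W_\cV(\xi,\xi y)u=u-i\Phi x$ is independent of $\xi$ and lies in
$\wt E(y)$.
\item[(c)] If $(\xi,\xi y)\in\Omega(\cV)$, then $W_\cV(\xi,\xi y)$ maps $E(y)$
onto $\wt E(y)$.
\item[(d)] If $\cV$ is irreducible and $\sigma_1$ is invertible, then the spaces
$(A_1-z)^{-1}\Phi^{[*]}\sigma_1E$, for $z$ in any nonempty open subset of
$\{|z|>\|A_1\|\}$, span a dense subspace of $\cP$.
\end{itemize}
\end{lem}

\begin{proof}
(a) By \eqref{coll}, $[\xi Ax,x']-[x,\xi Ax']=i\ip{\xi\sigma\Phi x}{\Phi x'}$.
By the equations for $x$ and $x'$, the left side equals
\[
(z-\overline w)[x,x']+\ip{\xi\sigma\,u}{\Phi x'}-\ip{\xi\sigma\Phi x}{u'}.
\]
Multiply by $i$ and rearrange.

(b) For $u\in E(y)$, condition \eqref{in} reads
$(A_1-y_1)\Phi^{[*]}\sigma_2u=(A_2-y_2)\Phi^{[*]}\sigma_1u$. Hence
$(A_k-y_k)\Phi^{[*]}\xi\sigma\,u=(\xi A-\xi y)\Phi^{[*]}\sigma_ku$, and
\eqref{state} follows by commutativity. Conversely, \eqref{state} implies the
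formula for $x$ for every admissible $\xi$. By \eqref{out}, \eqref{state} and
\eqref{link},
\begin{align*}
(y_1\sigma_2-y_2\sigma_1+\wt\gamma)\,i\Phi x
&=i\sigma_1\Phi(A_2-y_2)x-i\sigma_2\Phi(A_1-y_1)x\\
&=(\wt\gamma-\gamma)u=(y_1\sigma_2-y_2\sigma_1+\wt\gamma)u .
\end{align*}

(c) The collection
$(A_1^{[*]},A_2^{[*]};\cP,\Phi,E;-\sigma_1,-\sigma_2,-\wt\gamma,-\gamma)$ is a
vessel. Its complete characteristic function
$I+i\Phi(\xi A^{[*]}-z)^{-1}\Phi^{[*]}\xi\sigma$ is the inverse of $W_\cV$, by
\eqref{coll} and the resolvent identity. By (b), at $z=\xi y$ it maps
$\wt E(y)$ into $E(y)$.

(d) A vector orthogonal to these spaces is orthogonal to all
$A_1^j\Phi^{[*]}E$, by analytic continuation and expansion at infinity. By
\eqref{in}, the span of the latter spaces is invariant under $A_2$. It is
therefore dense, and the vector is zero.
\end{proof}

\section{Realization theory}\label{secR}

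\subsection{Construction of the vessel}
The following theorem involves only one direction $\xi$, and makes no
assumption on the curve.

\begin{theorem}\label{model}
Let $\sigma_1$ be invertible. Let $S$ be an $n\times n$ matrix function
holomorphic in a neighborhood of $\{|z|\ge r\}\cup\{\infty\}$, with
$S(\infty)=I$ and
\begin{align}
S(\overline z)^*\sigma_1S(z)&=\sigma_1,\label{sym}\\
S(z)L(z)&=\wt L(z)S(z).\label{int}
\end{align}
Assume that the kernel
\[
K(z,w)=\frac{S(w)^*\sigma_1S(z)-\sigma_1}{-i(z-\overline w)}
\]
has $\kappa$ negative squares on some nonempty open set $U\subset\{|z|>r\}$.
Then there is an irreducible vessel $\cV$ of negative index $\kappa$ such that
$W_\cV(1,0,z)=S(z)$ for large $z$.
\end{theorem}

\begin{proof}
Let $\cB$ be the Banach space of $E$-valued functions continuous on $|t|\le r$
and holomorphic on $|t|<r$, with the supremum norm. Polynomials are dense in
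$\cB$. All integrals are over the circle of radius $r$, and
$d\mu(t)=dt/2\pi i$. For $|z|>r$ put $k_z(t)=(z-t)^{-1}$. If $F$ is holomorphic
on $|t|\ge r$ and at infinity, then $\int F\,d\mu$ is the coefficient of $1/t$
in $F$, and
\begin{equation}\label{cauchy}
\int Fk_z\,d\mu=F(z)-F(\infty).
\end{equation}

\step{1}{The Hermitian form.}
By \eqref{sym} the numerator of $K$ vanishes for $z=\overline w$. So $K$ is
holomorphic in $(z,\overline w)$ for $|z|,|w|\ge r$. Also $K(z,w)^*=K(w,z)$,
and
\begin{equation}\label{expand}
K(z,w)=i\,(S(w)-I)^*\sigma_1\,z^{-1}+O(z^{-2}),\qquad z\to\infty .
\end{equation}
Define a continuous Hermitian form on $\cB$ by
\[
[f,g]=\iint g(w)^*K(z,w)f(z)\,d\mu(z)\,\overline{d\mu(w)}.
\]
Using \eqref{cauchy} in each variable, we get $[k_zu,k_wv]=\ip{K(z,w)u}{v}$. A
continuous functional which annihilates $k_zu$ for all $z\in U$ and $u\in E$
does so for all $|z|>r$, and hence annihilates the polynomials. The functions
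$k_zu$ with $z\in U$ therefore span a dense subspace of $\cB$. By (N1) and
(N2), the form has negative index $\kappa$.

\step{2}{The vessel conditions hold on $\cB$.}
Define bounded operators by
\[
(A_1f)(t)=tf(t),\qquad (A_2f)(t)=L(t)f(t),\qquad \Phi f=-i\int Sf\,d\mu,
\]
and let $\Phi^+v\in\cB$ be the constant function $\sigma_1^{-1}v$. Clearly
$A_1A_2=A_2A_1$. By \eqref{expand}, and since $\int g\,d\mu=0$ for $g\in\cB$,
\begin{equation}\label{adj}
[\Phi^+v,g]=\Big(-i\int(S-I)g\,d\mu\Big)^*v=\ip{v}{\Phi g}.
\end{equation}
We verify \eqref{coll}--\eqref{link} with $\Phi^+$ in the place of $\Phi^{[*]}$.

Put $L_1(z)=\wt L_1(z)=zI$, $L_2=L$ and $\wt L_2=\wt L$. For $k=1,2$ we have
$SL_k=\wt L_kS$ and
\[
\sigma_1L_k(z)-L_k(w)^*\sigma_1=(z-\overline w)\sigma_k
=\sigma_1\wt L_k(z)-\wt L_k(w)^*\sigma_1 .
\]
Consequently
\begin{equation}\label{key}
K(z,w)L_k(z)-L_k(w)^*K(z,w)=i\big(S(w)^*\sigma_kS(z)-\sigma_k\big).
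\end{equation}
Multiply by $g(w)^*$ on the left and by $f(z)$ on the right, and integrate. The
constant term $\sigma_k$ contributes nothing, and we obtain both colligation
conditions:
\begin{equation}\label{collB}
[A_kf,g]-[f,A_kg]=i\ip{\sigma_k\Phi f}{\Phi g}.
\end{equation}
The input condition is the identity
$\sigma_1^{-1}\gamma=L(t)-t\sigma_1^{-1}\sigma_2$. For the remaining two, write
\eqref{int} as
\begin{equation}\label{int2}
\sigma_1S(t)L(t)=(t\sigma_2+\wt\gamma)S(t).
\end{equation}
Applying this to $f(t)$ and integrating gives
$\sigma_1\Phi A_2f=\sigma_2\Phi A_1f+\wt\gamma\Phi f$, which is the output
condition. The coefficient of $1/t$ in $S$ is
$\int S\,d\mu=i\Phi\Phi^+\sigma_1$. Comparing the coefficients of $t^0$ in
\eqref{int2} thus gives the linkage condition
\[
\gamma+i\sigma_1\Phi\Phi^+\sigma_2=\wt\gamma+i\sigma_2\Phi\Phi^+\sigma_1 .
\]

\step{3}{Completion.}
Let $\cP$ be given by Lemma~\ref{completion}. By \eqref{adj}, $\Phi$ induces a
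bounded operator $\cP\to E$, whose adjoint is induced by $\Phi^+$. By
\eqref{collB}, the bounded operator $A_k^+=A_k-i\Phi^+\sigma_k\Phi$ on $\cB$
satisfies $[A_kf,g]=[f,A_k^+g]$. So $A_1$ and $A_2$ induce bounded operators on
$\cP$, by Lemma~\ref{completion}. The identities of Step 2 extend by
continuity, and we obtain a vessel $\cV$ of negative index $\kappa$. It is
irreducible because the spaces $A_1^j\Phi^+E$ span the polynomials. Finally
$(z-A_1)k_zu=\Phi^+\sigma_1u$, so for large $z$ formula \eqref{cauchy} gives
\[
W_\cV(1,0,z)u=u+i\Phi(k_zu)=S(z)u.\qedhere
\]
\end{proof}

\subsection{Realization of the complete characteristic function}
Let $W$ be an $n\times n$ matrix function holomorphic on an open set
$\Omega\subset\CC^3$. It is called \emph{consonant} if, for every $y\in C$, the
restriction of $W(\xi,\xi y)$ to $E(y)$ is the same for all $\xi$ with
$(\xi,\xi y)\in\Omega$. This restriction is the \emph{trunk} of $W$ at $y$. For
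$\xi\in\RR^2$ put $\Omega^+(\xi)=\{z\in\CC_+:(\xi,z)\in\Omega\}$, and consider
on this set the kernel
\[
K_\xi(z,w)=\frac{W(\xi,w)^*\,\xi\sigma\,W(\xi,z)-\xi\sigma}{-i(z-\overline w)}.
\]

\begin{theorem}\label{main}
Assume \textup{(A)}, and consider the following conditions.
\begin{enumerate}
\item $\Omega$ contains some $\Omega_a$, and $W(\xi,z)=I-iR(\xi,z)\,\xi\sigma$
with $R$ holomorphic on $\Omega$.
\item For each $\xi\in\RR^2$ the kernel $K_\xi$ has at most $\kappa$ negative
squares, and $W(\xi,x)^*\,\xi\sigma\,W(\xi,x)=\xi\sigma$ for real $x$ with
$(\xi,x)\in\Omega$.
\item $W$ is consonant, and its trunk maps $E(y)$ onto $\wt E(y)$.
\end{enumerate}
If $\cV$ is a vessel of negative index $\kappa$, then $W_\cV$ satisfies
\textup{(1)--(3)} on $\Omega(\cV)$. If $\cV$ is also irreducible, then $K_\xi$
has exactly $\kappa$ negative squares whenever $\det\xi\sigma\neq0$.

Conversely, every $W$ satisfying \textup{(1)--(3)} is the complete
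characteristic function of an irreducible vessel of negative index at most
$\kappa$. The index equals $\kappa$ if $K_\xi$ has exactly $\kappa$ negative
squares for some $\xi$ such that $\Omega^+(\xi)$ is connected.
\end{theorem}

\begin{Rk}
Since $K_0=0$, the requirement in \cite[Theorem 7.2]{APV} that the kernels have
$\kappa$ negative squares is to be read, as in the proof given there, as ``at
most $\kappa$ for all $\xi$, and exactly $\kappa$ for some $\xi$''.
Connectedness serves only to identify the index. It is automatic for
$\Omega=\Omega_a$ and, by Lemma~\ref{mero}, for $\Omega=\Omega(\cV)$.
\end{Rk}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $W=W_\cV$. Condition (1) is clear, and (3) is Lemma~\ref{direct}(b),(c). By
Lemma~\ref{direct}(a), the identity in (2) holds and $K_\xi$ is the Gram kernel
of the vectors $(\xi A-z)^{-1}\Phi^{[*]}\xi\sigma\,u$. So (2) follows from
(N1). If $\cV$ is irreducible and $\det\xi\sigma\ne0$, these vectors span a
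dense subspace, by a change of coordinates and Lemma~\ref{direct}(d). Then
$K_\xi$ has exactly $\kappa$ negative squares, by (N2).

Conversely, let $W$ satisfy (1)--(3). After a real change of coordinates,
$\sigma_1$ is invertible. Put $S(z)=W(1,0,z)$ for $|z|^2>a$.

\step{1}{Theorem~\ref{model} applies to $S$.}
Let $|z|^2>a$, $y\in C$, $y_1=z$ and $u\in E(y)$. The points $(1,0,z)$ and
$(1/z,0,1)$ both lie in $\Omega_a$ and have the form $(\xi,\xi y)$. Hence (3)
gives
\[
S(z)u=W(1/z,0,1)u,\qquad S(z)L(z)u=y_2S(z)u=\wt L(z)S(z)u .
\]
By Lemma~\ref{span} and continuity, \eqref{int} holds and $S(z)=W(1/z,0,1)$.
Since $(0,0,1)\in\Omega_a$, condition (1) shows that $S$ is holomorphic at
infinity with $S(\infty)=I$. By (2), the identity \eqref{sym} holds for real
$z$, and hence for all $z$. Also by (2), for $r>\sqrt a$ the kernel $K$ has some
number $\kappa'\le\kappa$ of negative squares on $\CC_+\cap\{|z|>r\}$. We obtain
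an irreducible vessel $\cV$ of negative index $\kappa'$ with
$W_\cV(1,0,z)=S(z)$ for large $z$.

\step{2}{$W$ is the complete characteristic function of $\cV$.}
Choose $b\ge a$ with $\Omega_b\subset\Omega(\cV)$, and fix $\xi\in\CC^2$ with
$\det\xi\sigma\neq0$. The set $\{y\in C:|y_1|^2\le b\}$ is bounded, because
$y_2$ is an eigenvalue of $L(y_1)$. So if $z$ is large, every $y\in C$ with
$\xi y=z$ has $|y_1|^2>b$. Both functions are consonant, so for $u\in E(y)$
\[
W(\xi,z)u=S(y_1)u=W_\cV(\xi,z)u .
\]
By Lemma~\ref{span}, $W(\xi,z)=W_\cV(\xi,z)$ for large $z$, and therefore
whenever $(\xi,z)\in\Omega_b$. Such $\xi$ are dense in $\CC^2$, so $W=W_\cV$ on
$\Omega_b$.

Finally, let $\xi$ be real and $\Omega^+(\xi)$ connected. By Lemma~\ref{mero},
the equality $W(\xi,\cdot)=W_\cV(\xi,\cdot)$ continues to $\Omega^+(\xi)$ less a
discrete set. By the first part of the proof and continuity, $K_\xi$ has at
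most $\kappa'$ negative squares. If it has exactly $\kappa$, then
$\kappa'=\kappa$.
\end{proof}

\begin{Rk}
To construct $\cV$ we used (2) for only one $\xi$ with $\det\xi\sigma\ne0$, and
we used (3) with ``into'' in the place of ``onto''. On the other hand, the
second part of (A) cannot be dropped. Take
\[
\sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad \sigma_2=0,\quad
\gamma=\begin{pmatrix}1&0\\0&0\end{pmatrix},\quad \wt\gamma=2\gamma .
\]
Then $p(y)=-y_2^2$ and $E(y)=\wt E(y)$ on $C$, so $W=I$ satisfies (1)--(3). But
no vessel has these data, since \eqref{link} would force $\wt\gamma=\gamma$.
\end{Rk}

\subsection{Realization of the joint characteristic function}
By Lemma~\ref{direct}(b), the restriction $S_\cV(y):E(y)\to\wt E(y)$ of
$W_\cV(\xi,\xi y)$ is well defined as soon as $\xi y\notin\spec\xi A$ for some
$\xi$. It is called the \emph{joint characteristic function} of $\cV$.

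Remove finitely many points from $C$, so that what remains is a Riemann surface
$C^\circ$, possibly disconnected, on which the spaces $E(y)$ and $\wt E(y)$ form
holomorphic vector bundles. We identify bundle maps which agree on a dense open
set. A bundle map $S$ is \emph{holomorphic and equal to the identity at
infinity} if each point of $C$ at infinity has a neighborhood in $\mathbb P^2$
in which
\begin{equation}\label{inf}
S(y)=(I+sG)|_{E(y)} .
\end{equation}
Here $s=0$ is a local equation of the line at infinity, and $G$ is a matrix
function holomorphic in that neighborhood.

Let $u\in E(y)$ and $u'\in E(y')$, or let $u\in\wt E(y)$ and $u'\in\wt E(y')$.
Eliminating $\gamma$, respectively $\wt\gamma$, from the two kernel equations
gives
\begin{equation}\label{orth}
(y_1-\overline{y_1'})\ip{\sigma_2u}{u'}=(y_2-\overline{y_2'})\ip{\sigma_1u}{u'}.
\end{equation}
So for $y\neq\overline{y'}$ the pairing
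\[
[u,u']_{y,y'}=\frac{i\ip{\xi\sigma\,u}{u'}}{\xi(y-\overline{y'})}
\]
does not depend on $\xi$. Negative squares on the curve are counted over finite
sets of nonreal points, no two of which are conjugate.

\begin{theorem}\label{joint}
Assume \textup{(A)}. A bundle map $S(y):E(y)\to\wt E(y)$ is the joint
characteristic function of an irreducible vessel of negative index $\kappa$ if
and only if:
\begin{enumerate}
\item $S$ is holomorphic and equal to the identity at infinity.
\item $S$ is meromorphic on $C^\circ\setminus\RR^2$. On its domain of
holomorphy the kernel
\begin{equation}\label{kerC}
[S(y)u,S(y')u']_{y,y'}-[u,u']_{y,y'}
\end{equation}
has $\kappa$ negative squares, and for $u\in E(y)$, $u'\in E(\overline y)$,
\begin{equation}\label{symC}
\ip{\sigma_kS(y)u}{S(\overline y)u'}=\ip{\sigma_ku}{u'},\qquad k=1,2.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that $\sigma_1$ is invertible. Then $y\mapsto y_1$ is a finite
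branched covering, and $s=1/y_1$, $\nu=y_2/y_1$ are coordinates near all the
points of $C$ at infinity. Put
$M(s)=sL(1/s)=\sigma_1^{-1}(\sigma_2+s\gamma)$. The points at infinity are
$(0,\nu_j)$, where the $\nu_j$ are the distinct eigenvalues of $M(0)$.

Let $S=S_\cV$. Then \eqref{inf} holds with
$G=-i\Phi(sA_1-I)^{-1}\Phi^{[*]}\sigma_1$. At a nonreal point $y$ choose
$\xi\in\RR^2$ with $\det\xi\sigma\neq0$ and $\xi y\notin\RR$. Then
Lemma~\ref{mero} shows that $S$ is meromorphic near $y$. On the dense subset of
$C^\circ$ where $y_1,\overline{y_1}\notin\spec A_1$, Lemma~\ref{direct}(a),(b)
gives \eqref{symC}, and shows that \eqref{kerC} is the Gram kernel of the
solutions of \eqref{state}. By Lemmas~\ref{span} and~\ref{direct}(d), the
solutions with $y_1\in\CC_+$ span a dense subspace of $\cP$. Now (2) follows
from (N1), (N2) and continuity.

Conversely, assume (1) and (2). Let $G_j$ be as in \eqref{inf} near
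$(0,\nu_j)$, and let $\Gamma_j$ be a small circle around $\nu_j$. The matrix
function
\[
S_0(1/s)=I+\frac{s}{2\pi i}\sum_j\int_{\Gamma_j}G_j(s,\nu)\,(\nu-M(s))^{-1}\,d\nu
\]
is holomorphic near $s=0$, and $S_0(\infty)=I$. If $y_1$ is large and
$u\in E(y)$, then $M(s)u=(y_2/y_1)u$, and $y_2/y_1$ lies inside exactly one
$\Gamma_j$. So Cauchy's formula gives $S_0(y_1)u=S(y)u$.

By Lemma~\ref{span} we may check the hypotheses of Theorem~\ref{model} for
$S_0$ on the spaces $E(y)$. Relation \eqref{int} holds because
$S(y)E(y)\subset\wt E(y)$. For \eqref{sym} we need
\[
\ip{\sigma_1S(y)u}{S(y')u'}=\ip{\sigma_1u}{u'}
\qquad\text{when } y_1'=\overline{y_1}.
\]
If $y'=\overline y$, this is \eqref{symC}; otherwise both sides vanish by
\eqref{orth}. If $K$ is the kernel of $S_0$ and $y_1,y_1'\in\CC_+$ are large,
then $\ip{K(y_1,y_1')u}{u'}$ equals \eqref{kerC}. So $K$ has at most $\kappa$
negative squares at large points of $\CC_+$.

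Theorem~\ref{model} now gives an irreducible vessel $\cV$ with $S_\cV=S$ near
infinity. Both maps are meromorphic on the dense open set
$\{y\in C^\circ:y_1\notin\RR\}$. Each component of this set covers a half-plane
up to finitely many points, and so contains points with $y_1$ arbitrarily
large. Hence $S_\cV=S$. By the first part of the proof, the negative index of
$\cV$ is $\kappa$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{APV}
D.~Alpay, A.~Pinhas and V.~Vinnikov,
\emph{Commuting operators over Pontryagin spaces with applications to system
theory}, arXiv:1806.10704 (2018).

\bibitem{Br}
M.~S. Brodski\u{\i},
\emph{Triangular and Jordan representations of linear operators},
Transl. Math. Monogr. 32, Amer. Math. Soc., 1971.

\bibitem{CDLS}
B.~\'Curgus, A.~Dijksma, H.~Langer and H.~S.~V. de Snoo,
\emph{Characteristic functions of unitary colligations and of bounded operators
in Krein spaces}, Oper. Theory Adv. Appl. 41, Birkh\"auser, 1989, 125--152.

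\bibitem{DLS}
A.~Dijksma, H.~Langer and H.~S.~V. de Snoo,
\emph{Representations of holomorphic operator functions by means of resolvents
of unitary or selfadjoint operators in Krein spaces},
Oper. Theory Adv. Appl. 24, Birkh\"auser, 1987, 123--143.

\bibitem{KFA}
R.~E. Kalman, P.~L. Falb and M.~A. Arbib,
\emph{Topics in mathematical system theory}, McGraw-Hill, 1969.

\bibitem{Kr}
M.~G. Krein,
\emph{Compact linear operators on functional spaces with two norms},
Integral Equations Operator Theory 30 (1998), 140--162
(translation of the 1947 original).

\bibitem{Lax}
P.~D. Lax, \emph{Symmetrizable linear transformations},
Comm. Pure Appl. Math. 7 (1954), 633--647.

\bibitem{KLMV}
M.~S. Liv\v{s}ic, N.~Kravitsky, A.~S. Markus and V.~Vinnikov,
\emph{Theory of commuting nonselfadjoint operators}, Kluwer, 1995.

\bibitem{MV}
A.~Melnikov and V.~Vinnikov,
\emph{Overdetermined 2D systems invariant in one direction and their transfer
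functions}, arXiv:0812.3779 (2008).

\bibitem{V}
V.~Vinnikov,
\emph{Commuting operators and function theory on a Riemann surface},
in: Holomorphic spaces, MSRI Publ. 33, Cambridge Univ. Press, 1998, 445--476.

\bibitem{Z}
V.~A. Zolotarev,
\emph{Functional models for commutative systems of linear operators and
de Branges spaces on a Riemann surface}, Sb. Math. 200 (2009), 339--356.

\end{thebibliography}

\end{document}
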